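\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}
\newtheorem{definition}{\bf Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\K}{\mathcal K}
\newcommand{\Pa}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Op}{\mathcal O}
\newcommand{\Ca}{\mathcal C}

\title{Bifurcation from infinity for the H\'enon equation\\ below the threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the positive solutions of $-\Delta u=|x|^\al u^p$ in the unit ball of $\R^3$, with zero boundary values, in the supercritical range $5<p<p_\al=5+2\al$. In this range the weight makes the radial problem compact. We prove that the full problem is not compact. For every large integer $k$, the continuum of solutions through the radial ones blows up at a finite value of $\al$. The limit is a finite energy solution with isolated singularities at the vertices of regular $k$-gons. This happens at any fixed distance from the threshold $p_\al$, however small, and also for every fixed $p>5$.
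\end{abstract}

\emph{Keywords}: Global bifurcation, H\'enon problem, A priori estimates, Singular solutions
\\[0.1cm]

\emph{2020 AMS Subject Classification}: 35B32, 35B44, 35B45, 35J61

\section{Introduction}

This paper concerns the H\'enon problem \cite{H}
\begin{equation}\label{P}
\begin{cases}
-\Delta u=|x|^\al u^p & \text{in } B,\\
u>0 & \text{in } B,\\
u=0 & \text{on } \partial B,
\end{cases}
\end{equation}
where $B$ is the unit ball of $\R^N$ and $\al\ge0$. Ni \cite{Ni} found a radial solution for $1<p<p_\al=\frac{N+2+2\al}{N-2}$. It is unique, and the Pohozaev identity excludes classical solutions for $p\ge p_\al$. Thus the weight moves the threshold for existence, and for compactness among radial functions, from the Sobolev exponent $p_0$ up to $p_\al$.

Nonradial solutions appear as ground states when $p<p_0$ and $\al$ is large \cite{SSW}. For $p=p_0$ there are infinitely many of them \cite{WY,HCZ}, and solutions with many peaks exist for $p$ slightly above $p_0$ \cite{LP}. Further into the supercritical range, nonradial solutions have been found by minimization under constraints of symmetry or monotonicity, see Badiale and Serra \cite{BS}, Cowan and Moameni \cite{CM} and, most recently, Gladiali and Grossi \cite{GG}. These constraints are designed to prevent concentration at points, and the resulting solutions have a continuous group of symmetries.

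Bifurcation theory gives another approach. Amadori and Gladiali \cite{AG} obtained an unbounded branch with $p$ as the parameter. Gladiali, Grossi and Neves \cite{GGN} treated the equation in $\R^N$ with $p=p_\al$; see Le \cite{Le} for the present state of that problem. Figueroa and Neves \cite{FN} took $p=p_\al-\ve$ in \eqref{P}, with $\ve$ small, and showed that continua of nonradial solutions leave the radial curve near each even value of $\al$.

To follow such continua one needs a priori estimates. They hold for $p<p_0$ \cite{PS}. For $p_0<p<p_\al$, the basic question is whether solutions stay bounded as long as $(\al,p)$ remains in a compact part of this region. To our knowledge it has been open in the physical dimension $N=3$. We show that the answer is negative, and that the blow-up occurs on the very continuum which contains the radial solutions.

From now on $N=3$, and we write
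$$\Pa=\{(\al,p):\ \al\ge0,\ 1<p<p_\al=5+2\al\},\qquad \beta=\frac2{p-1}.$$
Solutions are classical unless they are called weak.

\begin{definition}\label{def}
Let $u_n$ solve \eqref{P} with parameters $(\al_n,p_n)\to(\al,p)\in\Pa$, where $p>5$. We say that $u_n$ \emph{blows up on $k$-gons} if there are a nonempty finite set $\Sigma\subset B\setminus\{0\}$ and a weak solution $u\in H^1_0(B)\cap L^{p+1}(B)$ of \eqref{P} such that:
\begin{itemize}
\item[(i)] $\Sigma$ is a union of vertex sets of regular $k$-gons in the plane $\{x_3=0\}$, centred at the origin;
\item[(ii)] $u_n\to u$ in $H^1_0(B)$ and in $C^1_{\rm loc}(\overline B\setminus\Sigma)$;
\item[(iii)] $|x-x_0|^2|x|^\al u(x)^{p-1}\to\beta(1-\beta)$ as $x\to x_0$, for each $x_0\in\Sigma$.
\end{itemize}
In particular $\|u_n\|_\infty\to\infty$, while the energy stays bounded.
\end{definition}

We first state our result in the setting of \cite{FN}.

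\begin{theorem}\label{t1}
Let $0<\ve<4$. Consider the set of pairs $(\al,u)\in[0,\infty)\times C^1_0(\overline B)$ solving \eqref{P} with $p=p_\al-\ve$, and let $\Ca_\ve$ be its connected component containing the radial solutions. For every sufficiently large integer $k$ there are $\al_k^*\in(0,\infty)$ and a sequence $(\al_n,u_n)\in\Ca_\ve$ such that $\al_n\to\al_k^*$ and $u_n$ blows up on $k$-gons. Moreover, $\al_k^*\to\infty$ as $k\to\infty$.
\end{theorem}

The same phenomenon occurs along any path of parameters that goes to infinity in the supercritical region.

\begin{theorem}\label{t2}
Let $\tau\mapsto(\al(\tau),p(\tau))$, $\tau\ge0$, be a continuous path in $\Pa$ with
$$\al(0)=0,\qquad \lim_{\tau\to\infty}\al(\tau)=\infty,\qquad \liminf_{\tau\to\infty}p(\tau)>5 .$$
Consider the set of pairs $(\tau,u)\in[0,\infty)\times C^1_0(\overline B)$ solving \eqref{P} along the path, and let $\Ca$ be its component containing the radial solutions. For every sufficiently large $k$ there are $\tau_k^*<\infty$ and $(\tau_n,u_n)\in\Ca$ such that $\tau_n\to\tau_k^*$ and $u_n$ blows up on $k$-gons. Moreover, $\tau_k^*\to\infty$ as $k\to\infty$.
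\end{theorem}

Theorem \ref{t1} is the case $\al(\tau)=\tau$, $p(\tau)=5+2\tau-\ve$. A path on which $p$ is eventually constant gives the following.

\begin{corollary}
For every $p>5$ there are arbitrarily large $\al^*$ with the following property. Problem \eqref{P} has no $L^\infty$ estimate which is uniform for $\al$ near $\al^*$, and for $\al=\al^*$ it has an unbounded finite energy solution which is a limit of classical ones.
\end{corollary}

Branches that end at a singular solution are well known for supercritical problems such as $-\Delta u=\lambda u+u^p$. See \cite{BN,MP} for radial solutions, and Dancer \cite{D3} for turning points in other domains. In the radial theory the singularity lies at the centre and can be studied by ordinary differential equations. For \eqref{P} the weight prevents blow-up at the centre, and the singularities arise only after the symmetry has been broken down to a finite group. No explicit singular solution is available from which to perturb.

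Let us describe the proof. We work in a cone $\K_k$ of functions that have the symmetries of a $k$-sided prism and decrease, on each sphere, away from $k$ equatorial directions. We compute the fixed point index in this cone in two regimes.
\begin{itemize}
\item If $(\al,p)$ is fixed and $k$ is large, all solutions in $\K_k$ are axially symmetric, and their total index is $-1$. The reason is that a supercritical peak decays slowly, and in $\R^3$ too many such peaks on a circle are incompatible with superharmonicity.
\item If $k$ is fixed and $\al$ is large, the total index is $0$. This rests on an inequality of Pohozaev type (Lemma \ref{lKI}), which for $p>5$ prevents the energy from concentrating along radii.
\end{itemize}
Hence the solutions cannot remain bounded in between. The same inequality identifies the limit.

Several of our tools are borrowed. The use of cones of angularly monotone functions in global bifurcation goes back to Dancer \cite{D2}, and our axially symmetric cone is that of \cite{BCNW,CM,GG}. We also use Pacard's monotonicity formula \cite{Pa}, the doubling lemma of \cite{PQS}, and the rigidity theorem of \cite{BV}.

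\begin{remark}
Let $h:\R^4\to\R^3$ be the Hopf map, so that $|h(x)|=|x|^2$ and $\Delta(u\circ h)=4|x|^2(\Delta u)\circ h$; compare \cite{RS}. If $u$ solves \eqref{P} in $\R^3$, then $4^{1/(p-1)}u\circ h$ solves it in $\R^4$ with weight $|x|^{2+2\al}$, and the two thresholds coincide. So our results give blow-up for $N=4$ as well, with circles in place of singular points. We do not treat $N\ge5$.
\end{remark}

\begin{remark}
In Definition \ref{def} we have $p\beta(1-\beta)>\frac14$. By (iii) and the sharpness of Hardy's inequality, the Morse index of $u_n$ tends to infinity. The radial theory \cite{BN,MP} suggests that there are infinitely many solutions at $\al=\al_k^*$. We do not prove this, nor that $\Sigma$ consists of a single $k$-gon.
\end{remark}

Section \ref{s2} introduces the cone and proves the basic estimates. Section \ref{s3} studies rescaled solutions and describes the blow-up. Section \ref{s4} treats the two regimes above by means of the linearized equation. Theorem \ref{t2} is proved in Section \ref{s5}.

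\section{Properties of the monotone solutions}\label{s2}

Write $x=|x|\omega$ with $\omega=(\cos\theta\cos\vp,\cos\theta\sin\vp,\sin\theta)$, so that $\theta$ is the latitude. The vector fields
$$Z=\partial_\vp,\qquad R_\psi=\cos(\vp-\psi)\,\partial_\theta+\tan\theta\,\sin(\vp-\psi)\,\partial_\vp$$
generate rotations. For instance, $R_0=x_1\partial_3-x_3\partial_1$. They commute with $\Delta$ and annihilate radial functions. For $k\ge3$ define the subsets of $B$
$$W=\{0<\vp<\tfrac\pi k\},\qquad W^+=W\cap\{x_3>0\},\qquad V=\{|\vp|<\tfrac\pi k,\ x_3>0\}.$$
Let $G_k$ be the group generated by the reflections in the three flat faces of $W^+$. Let $\K_k$ be the closed convex cone of nonnegative $G_k$-invariant functions $u\in C^1_0(\overline B)$ such that
\begin{equation}\label{cone}
Zu\le0,\qquad R_0u\le0,\qquad R_{\pi/k}u\le0\qquad\text{in }W^+.
\end{equation}
In $W^+$ the field $\partial_\theta$ is a nonnegative combination of $R_0$ and $R_{\pi/k}$. So every $u\in\K_k$ is nonincreasing there in both $\theta$ and $\vp$.

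The subcone $\K_\infty=\{u\in\K_k:Zu\equiv0\}$ does not depend on $k$. It consists of the nonnegative axially symmetric functions which are even in $x_3$ and nonincreasing in $|\theta|$. It contains the radial solution.

\begin{lemma}\label{lcone}
Let $f\ge0$ be bounded and $G_k$-invariant. Suppose that its weak derivatives $Zf$ and $R_\psi f$ are bounded and satisfy \eqref{cone}. Then $(-\Delta)^{-1}f\in\K_k$. In particular,
$$T(u)=(-\Delta)^{-1}(|x|^\al u^p)$$
maps $\K_k$ into $\K_k$ and $\K_\infty$ into $\K_\infty$.
\end{lemma}

\begin{proof}
Let $u=(-\Delta)^{-1}f$. The function $Zu$ is subharmonic in $W$ and vanishes on $\partial W$, so $Zu\le0$ in $W$.

Put $A=R_0u$ and $A'=R_{\pi/k}u$. The function $A$ is even across $\{\vp=0\}$, so it is subharmonic in $V$. It vanishes on $\partial B$, on $\{x_3=0\}$ and on the axis. On the face $\{\vp=\pi/k\}$ we have $u_\vp=0$, and hence $A=\cos(\pi/k)A'$. The maximum principle gives
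$$\sup_{W^+}A^+\le\cos(\pi/k)\sup_{W^+}(A')^+ .$$
The same argument applies with $A$ and $A'$ exchanged. Therefore $A\le0$ and $A'\le0$ in $W^+$.
\end{proof}

Given a solution $u$, let $t=\log|x|$ and $v(t,\omega)=|x|^{1/2}u(x)$, and set
$$b=\frac{p_\al-p}2>0,\qquad E=e^{bt}v^{p-1}=|x|^{2+\al}u^{p-1},\qquad F=Ev^2 .$$
On the cylinder $(-\infty,0)\times\Sp$ the problem becomes
\begin{equation}\label{cyl}
-\Delta v+\tfrac14v=Ev,\qquad v(0,\cdot)=0 ,
\end{equation}
and $v,\nabla v=O(e^{t/2})$ as $t\to-\infty$. Integrals without a specified domain are taken over this cylinder. Put
$$\mathcal L=\frac12|\nabla v|^2+\frac18v^2-\frac F{p+1},\qquad H(t)=\int_{\Sp}(v_t^2-\mathcal L)\,d\omega .$$
Differentiating and using \eqref{cyl}, we find
\begin{equation}\label{H}
H(s)=\frac b{p+1}\int_{\{t<s\}}F,\qquad H(0)=\frac12\int_{\partial B}u_\nu^2 .
\end{equation}
Thus $H$ is nonnegative and nondecreasing. Note also that $\int F=\int_B|x|^\al u^{p+1}=\int_B|\nabla u|^2$.

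Let $\rho(\omega)$ be the geodesic distance from $\omega$ to the $k$ points $\theta=0$, $\vp\in\frac{2\pi}k\mathbb Z$. Let $\Gamma_k\subset\overline B$ be the union of the $k$ radii in these directions. The next inequality says that, for $p>5$, the energy near $\Gamma_k$ is controlled by the energy away from it.

\begin{lemma}\label{lKI}
Given $p_*>5$ there are $r_*,L,C>0$ with the following property. Let $u$ solve \eqref{P} with $p_*\le p<p_\al$. Let $k\ge3$, $0<r\le r_*/k$, $s\le0$, and $\zeta(t)=1/\cosh\frac{t-s}{Lr}$. Then
\begin{equation}\label{KI}
\int_{-\infty}^0\zeta H\,dt+\int\zeta\,(|\nabla v|^2+F)\le C\mathcal R,
\end{equation}
where
$$\mathcal R=\int_{\{\rho>r\}}\zeta\,(|\nabla v|^2+F)+\int\frac{\zeta\,v^2}{\max(\rho,r)^2}.$$
\end{lemma}

\begin{proof}
Take $r_*\le1\le L$. Let $\chi=\chi_0(\rho/r)$, where $\chi_0$ is a cut-off function equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. The vector field $Y=\chi\rho\nabla\rho$ is smooth on $\Sp$, with $|Y|\le2r$ and $|\nabla Y|\le C$. On $\{\rho<r\}$ we have $\nabla Y={\rm Id}+O(r^2)$.

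Multiply \eqref{cyl} by $\zeta\,Yv$, which vanishes at $t=0$. This gives
$$\int\zeta\big[\nabla Y(\nabla_\omega v,\nabla_\omega v)-\mathcal L\,{\rm div}\,Y\big]+\int\zeta'\,v_t\,Yv=0 .$$
Add this identity to $\int\zeta H\,dt=\int\zeta(v_t^2-\mathcal L)$. Write $I=\int\zeta(|\nabla v|^2+F)$, and note that $|\zeta'||Y|\le2\zeta/L$. We obtain
$$\int\zeta H\,dt=\int\zeta\chi\Big(-\frac12|\nabla v|^2+\frac{3F}{p+1}\Big)+O\Big(r^2+\frac1L\Big)I+O(\mathcal R).$$

Next multiply \eqref{cyl} by $\zeta\chi v$. Since $|\Delta(\zeta\chi)|\le C\zeta/r^2$ and $\chi=0$ for $\rho\ge2r$, we get $\int\zeta\chi|\nabla v|^2=\int\zeta\chi F+O(\mathcal R)$. So both of these integrals equal $I/2+O(\mathcal R)$. Consequently
$$\int\zeta H\,dt+\frac12\Big(\frac12-\frac3{p+1}\Big)I\le C\Big(r^2+\frac1L\Big)I+C\mathcal R .$$
Since $\frac12-\frac3{p_*+1}>0$, it suffices to take $r_*$ small and $L$ large.
\end{proof}

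Monotonicity gives a pointwise bound away from $\Gamma_k$.

\begin{lemma}\label{lPE}
Let $\Q\subset\Pa$ be compact. There is $C=C(\Q)$ such that $E\le C\rho^{-2}$ for every $k\ge3$ and every solution $u\in\K_k$ with $(\al,p)\in\Q$.
\end{lemma}

\begin{proof}
Suppose not. We apply the doubling lemma \cite[Lemma 5.1]{PQS} to $E^{1/2}$ on the cylinder. It gives solutions $v_n$, points $z_n$, and numbers $\delta_n=E_n(z_n)^{-1/2}$ such that $\rho(z_n)/\delta_n\to\infty$ and $E_n\le4E_n(z_n)$ within distance $n\delta_n$ of $z_n$. In particular $\delta_n\to0$.

Dilate by $1/\delta_n$ around $z_n$. A subsequence of $v_n/v_n(z_n)$ converges to a bounded solution of $-\Delta U=U^p$ with $U(0)=1$. It is defined either in $\R^3$, or in a half-space with zero boundary values. In dimension three the second case is impossible for every $p>1$, by a theorem of Dancer \cite{D1}.

By symmetry we may assume that $z_n$ lies over the closure of $W^+$, where $\rho\le\theta+\vp$. If $\theta\ge\rho/2$, follow the meridian from $z_n$ to the equator. Otherwise follow the parallel from $z_n$ to $\{\vp=0\}$. Along this path $v_n\ge v_n(z_n)$, and its length is at least $\rho(z_n)/3$. Hence $U\ge1$ on a half-line. As $\nabla U$ is bounded, $U\ge\frac12$ on a solid half-cylinder. Since $U$ is positive and superharmonic,
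$$U(0)\ge\int_{\R^3}\frac{U^p}{4\pi|y|}\,dy=\infty,$$
which is a contradiction.
\end{proof}

We shall need the following fact about the origin. There is $\epsilon_0=\epsilon_0(\Q)>0$ such that
\begin{equation}\label{origin}
E\le\epsilon_0\ \text{ in }\overline{B_{r_0}}\quad\Longrightarrow\quad u\le C(\Q,r_0)\ \text{ in }B_{r_0}.
\end{equation}
To see this, fix $0<\gamma<\frac12$ with $\gamma p\le1$ on $\Q$, and let $\epsilon_0=\gamma(1-\gamma)<\frac14$. Then $-\Delta u\le\epsilon_0|x|^{-2}u$, and $u$ is bounded on $\partial B_{r_0}$. By Hardy's inequality we can compare $u$ with a multiple of $|x|^{-\gamma}$. It follows that $\Delta u$ is bounded in $L^2(B_{r_0})$, and \eqref{origin} follows.

\begin{lemma}\label{lax}
The solutions in $\K_\infty$ with $(\al,p)$ in a compact set $\Q\subset\Pa$ are uniformly bounded.
\end{lemma}

\begin{proof}
Such a solution belongs to $\K_3$. Applying Lemma \ref{lPE} on the meridian $\vp=\pi/3$ gives $E\le C$ everywhere. Hence $u$ and $\nabla u$ are bounded for $|x|\ge\frac12$, and \eqref{H} gives $\int F\le C$. Therefore
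$$\int_{\{|t-s|<1\}}E^{\frac{p+1}{p-1}}\le Ce^{\beta bs}.$$
By elliptic estimates $E^{1/(p-1)}$ is uniformly Lipschitz on the cylinder. So $E\to0$ as $t\to-\infty$, uniformly in $u$. We conclude by \eqref{origin}.
\end{proof}

\section{The rescaled problem}\label{s3}

In this section $\Q$ is a compact subset of $\Pa\cap\{p>5\}$, so that $0<\beta<\frac12$. We consider solutions $u\in\K_k$ with $(\al,p)\in\Q$. Constants depend on $\Q$, but not on $k$.

Given $s\le0$, put $\tilde v=e^{\beta bs/2}v$. Lemma \ref{lPE} and gradient estimates give
$$\tilde v+\rho|\nabla\tilde v|\le Ce^{C|t-s|}\rho^{-\beta}.$$
After decreasing $r_*$, we deduce that the right-hand side of \eqref{KI} satisfies
\begin{equation}\label{dom}
e^{\beta bs}\,\mathcal R\le C\int\frac{\zeta\,e^{C|t-s|}}{\max(\rho,r)^2\rho^{2\beta}}\le Ck\,r^{1-2\beta}.
\end{equation}
Here the first inequality holds pointwise for the integrands, so it can be used for dominated convergence.

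Let $c_*=r_*/20$. For $x_0\in\overline B\setminus\{0\}$ and $0<\ell\le c_*|x_0|/k$, the \emph{rescaling of $u$ at $(x_0,\ell)$} is
$$U(y)=\big(|x_0|^\al\ell^2\big)^{\frac1{p-1}}u(x_0+\ell y),$$
extended by zero outside the rescaled ball. It solves
$$-\Delta U=K(y)U^p,\qquad K(y)=\frac{|x_0+\ell y|^\al}{|x_0|^\al}.$$
For $|y|\le|x_0|/(2\ell)$ it is comparable to $(\ell/|x_0|)^\beta\tilde v$, with $s=\log|x_0|$. In that region
\begin{equation}\label{point}
U\le Cd^{-\beta},\qquad|\nabla U|\le Cd^{-1-\beta},
\end{equation}
where $d(y)$ is the distance to the rescaled set $\Gamma_k$. So every sequence of rescalings has a subsequence which converges locally in $C^1$, up to the boundary, away from the limiting radii. We call such a limit a \emph{profile}.

\begin{lemma}\label{lmon}
Every rescaling satisfies
\begin{equation}\label{morrey}
\int_{B_\sigma(y_0)}\big(|\nabla U|^2+\sigma^{-2}U^2+U^{p+1}\big)\le C\sigma^{1-2\beta}
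\end{equation}
for $|y_0|\le1$ and $0<\sigma\le1$. If moreover $y_0$ lies in the rescaled ball, then
\begin{equation}\label{mon}
\int_{B_{\sigma/2}(y_0)}\frac{\big((y-y_0)\cdot\nabla U+\beta U\big)^2}{|y-y_0|^{3-2\beta}}\le C\sigma^{2\beta-1}\int_{B_\sigma(y_0)}\big(|\nabla U|^2+\sigma^{-2}U^2\big)+C\sigma .
\end{equation}
\end{lemma}

\begin{proof}
The $L^2$ term in \eqref{morrey} is controlled by \eqref{point}. So are the other terms if $d(y_0)\ge2\sigma$. If $d(y_0)<2\sigma$, the $k$ rotated copies of the ball $B_\sigma(y_0)$ are disjoint. We apply \eqref{KI} and \eqref{dom} with $r=2\sigma\ell/|x_0|$, taking $s$ at the centre of the ball, and divide by $k$. This proves \eqref{morrey}.

For \eqref{mon} we follow \cite{Pa}. Assume $y_0=0$ to simplify the notation, and set
$$\Theta(\sigma)=\sigma^{2\beta-1}\int_{B_\sigma}\Big(\frac12|\nabla U|^2-\frac{KU^{p+1}}{p+1}\Big)+\frac\beta2\,\sigma^{2\beta-2}\int_{\partial B_\sigma}U^2 .$$
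Multiplying the equation by $y\cdot\nabla U$ and by $U$, we obtain
$$\Theta'(\sigma)\ge\sigma^{2\beta-3}\int_{\partial B_\sigma}(y\cdot\nabla U+\beta U)^2-\frac{\sigma^{2\beta-2}}{p+1}\int_{B_\sigma}(y\cdot\nabla K)\,U^{p+1}.$$
We have dropped the term coming from the Dirichlet boundary, which is nonnegative because the ball is convex. The last term is bounded, by \eqref{morrey}. Also $\Theta(0^+)=0$, because $U$ is a classical solution. Integrating, and then averaging over radii in $(\sigma/2,\sigma)$, we get \eqref{mon}.
\end{proof}

The next lemma shows that a blow-up always leaves a trace in the profile.

\begin{lemma}\label{lreg}
Let $U_n$ be rescalings, with arbitrary $k_n\ge3$, converging to a profile $U$. If $U$ is bounded near $0$, then $U_n$ is uniformly bounded in some neighbourhood of $0$.
\end{lemma}

\begin{proof}
Let $U_n$ be the rescaling at $(x_n,\ell_n)$. By \eqref{point} we may assume $d_n(0)\to0$. Let $U$ be bounded in $B_{2\sigma_0}$. Then $|\nabla U|\le C/d$ in $B_{\sigma_0}$. We claim that
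\begin{equation}\label{small}
\lim_{\sigma\to0}\ \limsup_{n\to\infty}\ \sigma^{2\beta_n-1}\int_{B_\sigma}\big(|\nabla U_n|^2+\sigma^{-2}U_n^2\big)=0 .
\end{equation}

The $L^2$ term is handled by \eqref{point} and dominated convergence. For the gradient term use \eqref{KI} with $s=\log|x_n|$ and $r=2\sigma\ell_n/|x_n|$. It suffices to show that $e^{\beta bs}\mathcal R/(k_nr^{1-2\beta})$ is small. By symmetry, $\mathcal R/k_n$ is an integral over one sector of opening $2\pi/k_n$, which we split into two parts.
\begin{itemize}
\item Outside the ball corresponding to $B_{\sigma_0}$, either $\rho$ or $|t-s|$ exceeds $c\,r\sigma_0/\sigma$. By \eqref{dom} this part contributes $O((\sigma/\sigma_0)^{2\beta})$.
\item Inside that ball we can pass to the limit by dominated convergence. The bounds on $U$ and $\nabla U$ show that this part contributes $O(\sigma^{2\beta}|\log\sigma|)$ in the limit.
\end{itemize}
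This proves \eqref{small}.

Suppose now that $U_n(y_n)\to\infty$ for some $y_n\to0$, along a subsequence. By the doubling lemma we may assume that $U_n\le2U_n(y_n)$ in $B_{\delta_n}(y_n)$, where $\delta_n=U_n(y_n)^{-1/\beta_n}$. Then $|\nabla U_n|\le C\delta_n^{-1-\beta_n}$ in $B_{\delta_n/2}(y_n)$. Hence
$$(y-y_n)\cdot\nabla U_n+\beta_nU_n\ge\tfrac12\beta_n\delta_n^{-\beta_n}\qquad\text{in }B_{c\delta_n}(y_n),$$
with $c=c(\Q)>0$. So for each fixed $\sigma$ and large $n$, the left-hand side of \eqref{mon} at $y_0=y_n$ is at least a positive constant depending only on $\Q$. This contradicts \eqref{small}.
\end{proof}

We can now describe unbounded sequences when $k$ is fixed.

\begin{proposition}\label{pblow}
Fix $k\ge3$. Let $u_n\in\K_k$ be solutions with parameters in $\Q$ and $\|u_n\|_\infty\to\infty$. Then a subsequence blows up on $k$-gons.
\end{proposition}

\begin{proof}
Here constants may depend on $k$. Use \eqref{KI} and \eqref{dom} with $r=r_*/k$ and $s=-1$. They bound $H_n(-1)$, because $H_n$ is nondecreasing, and they bound the integral of $F_n$ over $\{t>-1\}$. By \eqref{H},
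\begin{equation}\label{energy}
\int_B|\nabla u_n|^2+\int_B|x|^{\al_n}u_n^{p_n+1}+\int_{\partial B}(\partial_\nu u_n)^2\le C .
\end{equation}
So a subsequence converges to a weak solution $u$, weakly in $H^1_0(B)$ and locally in $C^1$ away from $\Gamma_k$. Let $\Sigma\subset\Gamma_k$ be the set of points having no neighbourhood in which $u_n$ is uniformly bounded. It is compact, $G_k$-invariant and nonempty.

\emph{The origin is not in $\Sigma$.} Suppose that $x_n\to0$ and $E_n(x_n)\ge\epsilon_0$ along a subsequence. The rescalings at $(x_n,c_*|x_n|/k)$ satisfy $U_n(0)\ge c>0$. By \eqref{energy},
$$\int_{B_2}U_n^{p_n+1}\le C|x_n|^{\beta_nb_n}\to0 .$$
So the profile vanishes in $B_2$. By Lemma \ref{lreg} the convergence is uniform near $0$, which is a contradiction. Hence $E_n\le\epsilon_0$ in a fixed ball for large $n$, and \eqref{origin} applies.

\emph{The boundary does not meet $\Sigma$.} Suppose that $|x_n|\to1$ and $u_n(x_n)\to\infty$ along a subsequence. Choose $\ell_n\to0$ with $\ell_n\ge1-|x_n|$ and $\ell_n^{\beta_n}u_n(x_n)\to\infty$. The rescalings at $(x_n,\ell_n)$ have a profile $U$ on a half-space. By \eqref{energy}, the boundary integral of $(\partial_\nu U_n)^2$ is $O(\ell_n^{2\beta_n})$. Thus $\partial_\nu U=0$ away from the limiting line, and Hopf's lemma gives $U\equiv0$. Since $U_n(0)\to\infty$, this contradicts Lemma \ref{lreg}.

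\emph{Behaviour at $x_0\in\Sigma$.} Lemma \ref{lreg}, with a fixed $\ell$, shows that $u$ is unbounded near $x_0$. By Lemma \ref{lmon} and Fatou's lemma,
\begin{equation}\label{fin}
\int_{B_{r_0}(x_0)}|x-x_0|^{2\beta-3}\big((x-x_0)\cdot\nabla u+\beta u\big)^2<\infty
\end{equation}
for some $r_0>0$.

Take any $\ell_j\to0$, and let $U_j$ be the rescaling of $u$ at $(x_0,\ell_j)$. A subsequence converges, away from a line, to a solution $U$ of $-\Delta U=U^p$. By \eqref{morrey}, $U\in H^1_{\rm loc}\cap L^{p+1}_{\rm loc}$. Since a line has zero capacity, $U$ is a weak solution in all of $\R^3$. By \eqref{fin} it is homogeneous, that is, $U(y)=|y|^{-\beta}\Phi(y/|y|)$, where $0\le\Phi\in H^1(\Sp)$ and
$$-\Delta_{\Sp}\Phi+\beta(1-\beta)\Phi=\Phi^p .$$
On a surface such a solution is smooth. Positive solutions of $-\Delta_{\Sp}\Phi+\lambda\Phi=\Phi^p$ are constant when $0<(p-1)\lambda<2$, see \cite[Theorem 6.1]{BV}. Here $(p-1)\lambda=2(1-\beta)<2$. So either $\Phi\equiv0$ or $\Phi^{p-1}\equiv\beta(1-\beta)$.

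Each $U_j$ is a limit of rescalings of the $u_n$. By a diagonal argument, Lemma \ref{lreg} therefore applies to the sequence $U_j$, around any point. If $\Phi\equiv0$, it shows that $u$ is bounded near $x_0$, which is false. So $\Phi$ is the positive constant. Applied around the points of the unit sphere, the lemma shows that $U_j$ is uniformly bounded near that sphere, and hence converges uniformly on it. As the sequence $\ell_j$ was arbitrary, we obtain (iii) of Definition \ref{def}. In particular $x_0$ is isolated in $\Sigma$.

Thus $\Sigma$ is finite and satisfies (i). Away from $\Sigma$ the convergence holds in $C^1$. By \eqref{morrey}, the energy of $u_n$ in small balls around $\Sigma$ is uniformly small. This gives (ii).
\end{proof}

\section{The linearized problem}\label{s4}

We call a solution $u$ \emph{stable} in an open set $D\subset B$ if
$$p\int|x|^\al u^{p-1}\phi^2\,dx\le\int|\nabla\phi|^2\,dx\qquad\text{for all }\phi\in H^1_0(D).$$
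By Picone's inequality, this holds whenever the linearized equation
\begin{equation}\label{lin}
-\Delta\phi=p|x|^\al u^{p-1}\phi
\end{equation}
has a positive supersolution in $D$. Both $Zu$ and $R_0u$ solve \eqref{lin}.

We first show that solutions with too many peaks do not exist.

\begin{proposition}\label{pcrowd}
Let $\Q\subset\Pa\cap\{p>5\}$ be compact. There is $k_0$ such that, for $k\ge k_0$, every solution in $\K_k$ with $(\al,p)\in\Q$ belongs to $\K_\infty$.
\end{proposition}

\begin{proof}
Suppose that $u_n\in\K_{k_n}\setminus\K_\infty$ are solutions and $k_n\to\infty$. For $\phi\in H^1_0(W)$, Wirtinger's inequality in the variable $\vp$ gives
\begin{equation}\label{wirt}
\int_W|\nabla\phi|^2\ge k^2\int_W\frac{\phi^2}{|x|^2}.
\end{equation}
Taking $\phi=Zu_n\not\equiv0$ and using \eqref{lin}, we get $\max E_n\ge k_n^2/p_n$. By monotonicity, the maximum is attained at a point $x_n$ of the radius $\theta=\vp=0$. The rescalings at $(x_n,c_*|x_n|/k_n)$ then satisfy $U_n(0)\ge c>0$. By Lemma \ref{lreg}, their profile is not identically zero.

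To reach a contradiction we show that all profiles vanish, for rescalings at $(x_n,c_*|x_n|/k_n)$ with $x_n$ any points of this radius. Such a profile is periodic in $y_2$. It is defined in $\R^3$ or in a half-space, away from a periodic family of parallel lines.

\emph{Profiles in $\R^3$.} By \eqref{point} the convergence holds in $L^1_{\rm loc}$. So $U\ge0$ satisfies $-\Delta U\ge U^p$ in the sense of distributions in $\R^3$. Its average over a period is a nonnegative superharmonic function on $\R^2$, and is therefore constant. Hence $U\equiv0$.

\emph{Profiles in a half-space.} Now $|x_n|\to1$. Fix $\eta\in(0,1)$, and apply \eqref{KI} with $s=-\eta$ and $r=r_*/k_n$. By the previous case, the profiles at the point $(e^{-\eta},0,0)$ vanish. So \eqref{dom} and dominated convergence give $\mathcal R=o(k_nr^{1-2\beta_n})$. Since $H_n$ is nondecreasing,
$$H_n(-\eta)\le\frac Cr\int\zeta H_n\,dt=o\big(k_n^{1+2\beta_n}\big).$$
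Next cover $(-\eta,0)$ by $O(\eta k_n)$ intervals of length $r$, and apply \eqref{KI} and \eqref{dom} on each of them. We find
$$\int_{\{t>-\eta\}}F_n\le C\eta\,k_n^{1+2\beta_n}.$$
As $\eta$ is arbitrary, \eqref{H} yields
$$\int_{\partial B}(\partial_\nu u_n)^2=o\big(k_n^{1+2\beta_n}\big).$$
After rescaling, this says that the boundary integral of $(\partial_\nu U_n)^2$ over one period tends to $0$. So $\partial_\nu U=0$ away from the lines, and $U\equiv0$ by Hopf's lemma.
\end{proof}

In the opposite regime, every solution in the cone is unstable in the wedge $W$.

\begin{proposition}\label{psparse}
Given $k\ge3$ and $p_*>5$, there is $\bar\al$ such that for $\al\ge\bar\al$ and $p_*\le p<p_\al$ no solution in $\K_k$ is stable in $W$.
\end{proposition}

\begin{proof}
Let $u\in\K_k$ be a solution which is stable in $W$. Fix $r=r_*/k$, and let $\zeta_s$ be the weight of Lemma \ref{lKI}. The constants below depend on $k$ and $p_*$, but not on $\al$, $p$ or $s$.

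We first prove that, for small $\eta>0$,
\begin{equation}\label{away}
\int_{\{\rho>\eta\}}\zeta_sF\le\frac{C_\eta}{p-1}\int\zeta_sv^2 .
\end{equation}
If $u$ is stable in $D$, we can use $\phi=u\chi$ in the stability inequality for any cut-off function $\chi$ adapted to $D$. Together with the equation, this gives
\begin{equation}\label{stab}
(p-1)\int F\chi^2\le\int v^2|\nabla\chi|^2 .
\end{equation}
Consider the two boxes on $\Sp$
$$Q_1=\{\tfrac\eta4<\vp<\tfrac\eta2,\ 0<\theta<\tfrac\eta2\},\qquad Q_2=\{0<\vp<\tfrac\eta2,\ \tfrac\eta4<\theta<\tfrac\eta2\}.$$
By symmetry and monotonicity in $\theta$ and $\vp$, for each $t$ we have
$$\int_{\{\rho>\eta\}}F\,d\omega\le C_\eta\int_{Q_1\cup Q_2}F\,d\omega .$$
If $u$ is radial, the same holds with $Q_1$ alone.

The box $Q_1$ lies compactly in the angular section of $W$, and $Q_2$ lies compactly in that of $V$. If $u$ is not radial, then $R_0u=\cos\vp\,u_\theta+\tan\theta\sin\vp\,u_\vp$ does not vanish identically in $W^+$. So $-R_0u$ is a positive solution of \eqref{lin} in $V$, and $u$ is stable in $V$. Hence \eqref{away} follows from \eqref{stab}, with $\chi$ equal to $\sqrt{\zeta_s}$ times an angular cut-off function.

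By \eqref{away} and Caccioppoli's inequality, $\mathcal R\le C\int\zeta_sv^2$. Lemma \ref{lKI} now gives
\begin{equation}\label{rev}
\int_{-\infty}^0\zeta_sH\,dt+\int\zeta_s\,(|\nabla v|^2+F)\le C\int\zeta_sv^2\qquad\text{for all }s\le0 .
\end{equation}

Suppose that such solutions $v_n$ exist with $\al_n\to\infty$. Extend them by zero for $t>0$. Let $M_n=\max_{s\le0}\int\zeta_sv_n^2$, let the maximum be attained at $s_n$, and put
$$w_n=M_n^{-1/2}\,v_n(\cdot+s_n,\cdot).$$
By \eqref{rev}, $w_n$ is bounded in $H^1$ on every strip of unit length, uniformly. So a subsequence converges to some $w\ge0$, weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. Since $\zeta_0$ decays exponentially, $\int\zeta_0w^2=1$. The limiting domain is the whole cylinder, or a half-cylinder on whose boundary $w=0$.

We claim that $F_n(\cdot+s_n,\cdot)/M_n\to0$ in $L^1$ on compact subsets of this open domain which avoid $\{\rho=0\}$. Along a subsequence, either $p_n\to\infty$, or $p_n$ is bounded and $b_n\to\infty$. In the first case the claim follows from \eqref{away}. In the second case, \eqref{rev} gives $H_n(-\eta)\le C_\eta M_n$ for every $\eta\in(0,1)$. Then, by \eqref{H},
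$$\int_{\{t<-\eta\}}F_n=\frac{p_n+1}{b_n}\,H_n(-\eta)=o(M_n),$$
and the claim follows again.

Since $v_n$ is a positive solution of \eqref{cyl}, Picone's inequality gives $\int E_n\phi^2\le\int(|\nabla\phi|^2+\frac14\phi^2)$ for every test function $\phi$. Moreover,
$$M_n^{-1/2}\Big|\int E_nv_n\phi\Big|\le\Big(\frac1{M_n}\int_{{\rm supp}\,\phi}F_n\Big)^{1/2}\Big(\int E_n\phi^2\Big)^{1/2}.$$
So the claim implies that $-\Delta w+\frac14w=0$ away from the lines $\{\rho=0\}$. These have zero capacity and $w\in H^1_{\rm loc}$, so the equation holds everywhere in the domain.

The mean $\bar w(t)$ of $w$ over $\Sp$ is then a bounded solution of $\bar w''=\frac14\bar w$, either on a line or on a half-line at whose endpoint it vanishes. Hence $\bar w\equiv0$, and so $w\equiv0$. This is a contradiction.
\end{proof}

\section{Proof of the main result}\label{s5}

Let $T_\tau$ be the operator of Lemma \ref{lcone} with parameters $(\al(\tau),p(\tau))$. The map $(\tau,u)\mapsto T_\tau(u)$ is completely continuous on $[0,\infty)\times\K_k$. Its nonzero fixed points are the solutions of \eqref{P} in $\K_k$, and they satisfy $\|u\|_\infty\ge1$. A set of solutions over a bounded interval of $\tau$ is bounded in $C^1_0(\overline B)$ if and only if it is bounded in $L^\infty$.

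We write $i(T,\Op,\K)$ for the fixed point index of $T$ on $\Op\cap\K$, relative to a cone $\K$. See \cite{Am} for its properties.

\begin{proof}[Proof of Theorem \ref{t2}]
Choose $\tau_0>0$ and $p_*>5$ such that $p(\tau)\ge p_*$ for $\tau\ge\tau_0$. By Lemma \ref{lax}, there is $M$ such that the solutions in $\K_\infty$ at $\tau=\tau_0$ satisfy $\|u\|_\infty<M$.

Fix $k$ so large that $k^2>p(\tau_0)M^{p(\tau_0)-1}$ and that Proposition \ref{pcrowd} applies at $\tau=\tau_0$. Then choose $\tau_1>\tau_0$ such that Proposition \ref{psparse} applies at $\tau=\tau_1$.

Let $\mathcal S_k$ be the set of solutions $(\tau,u)$ such that
$$\text{either}\quad 0\le\tau\le\tau_0,\ u\in\K_\infty,\qquad\text{or}\quad\tau_0\le\tau\le\tau_1,\ u\in\K_k .$$
This set is closed, and its bounded subsets are relatively compact. The radial solution is unique (see \cite[Proposition 1]{FN}) and locally bounded in $\tau$ by Lemma \ref{lax}, so it depends continuously on $\tau$. Let $\Ca_k\subset\Ca$ be the component of $\mathcal S_k$ which contains the radial solutions.

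We claim that $\Ca_k$ is unbounded. Suppose that it is bounded, and hence compact. By the usual separation lemma (see \cite{R}), there is a bounded relatively open set $\Op\subset[0,\tau_1]\times\K_k$ such that
$$\Ca_k\subset\Op,\qquad\partial\Op\cap\mathcal S_k=\emptyset,\qquad\|u\|_\infty\ge\tfrac12\ \text{ on }\overline\Op .$$
Let $\Op_\tau$ denote its slices.

\medskip
\noindent{\bf Step 1.} We show that $i(T_{\tau_0},\Op_{\tau_0},\K_\infty)=-1$.

At $\tau=0$ we have $\al=0$ and $p<5$. By \cite{GNN}, the radial solution is then the only solution. The standard computation for subcritical problems \cite{FLN} applies in $\K_\infty$. The index is $1$ on a small ball. It is $0$ on a large ball, because the positive solutions of $-\Delta u=u^p+\mu$, $\mu\ge0$, are bounded a priori and do not exist for large $\mu$. Hence $i(T_0,\Op_0,\K_\infty)=-1$. Homotopy invariance on $[0,\tau_0]$ gives the assertion.

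\medskip
\noindent{\bf Step 2.} We show that $i(T_{\tau_0},\Op_{\tau_0},\K_k)=-1$.

Write $T=T_{\tau_0}$. By Proposition \ref{pcrowd}, all fixed points of $T$ in $\K_k$ lie in $\K_\infty$. By excision we may therefore replace $\Op_{\tau_0}$ with its intersection with $\{\|u\|_\infty<M\}$.

Let $\Pi:\K_k\to\K_\infty$ be the operator of averaging in $\vp$. Consider the homotopy $(1-\mu)T+\mu\Pi T$ for $0\le\mu\le1$. A fixed point $u$ satisfies
$$-\Delta Zu=(1-\mu)\,p|x|^\al u^{p-1}Zu\quad\text{in }W,\qquad Zu=0\quad\text{on }\partial W.$$
If $\|u\|_\infty\le M$, then \eqref{wirt} and the choice of $k$ give $Zu=0$. In that case $\Pi Tu=Tu$, and so $u=Tu$. Thus the fixed points do not depend on $\mu$, and the homotopy is admissible.

The map $\Pi T$ takes values in $\K_\infty$ and coincides there with $T$. By the permanence property of the index, the indices in $\K_k$ and in $\K_\infty$ agree. Step 1 gives the assertion.

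\medskip
\noindent{\bf Step 3.} We show that $i(T_{\tau_1},\Op_{\tau_1},\K_k)=0$.

Let $f$ be the $G_k$-invariant Lipschitz function which equals $x_1$ in $W$. In $W^+$ we have $Zf=-x_2<0$ and $R_\psi f=-x_3\cos\psi$. So $g=(-\Delta)^{-1}f$ belongs to $\K_k$, by Lemma \ref{lcone}.

Suppose that $u_\mu\in\overline{\Op_{\tau_1}}$ solves $u=T_{\tau_1}(u)+\mu g$ with $\mu>0$. Then $\phi=-Zu_\mu\ge0$ satisfies
$$-\Delta\phi=p|x|^\al u_\mu^{p-1}\phi+\mu x_2\qquad\text{in }W .$$
So $\phi$ is a positive supersolution of \eqref{lin}, and $u_\mu$ satisfies the stability inequality in $W$. If such $u_\mu$ existed for a sequence $\mu\to0$, a subsequence would converge to a solution of \eqref{P} in $\K_k$ which is stable in $W$. This is excluded by Proposition \ref{psparse}.

Hence $T_{\tau_1}+\mu g$ has no fixed point in $\overline{\Op_{\tau_1}}$ for small $\mu>0$, and the assertion follows.

\medskip
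\noindent{\bf Step 4.} By homotopy invariance on $[\tau_0,\tau_1]$, the indices in Steps 2 and 3 must be equal. This contradiction proves that $\Ca_k$ is unbounded.

So there are $(\tau_n,u_n)\in\Ca_k$ with $\|u_n\|_\infty\to\infty$ and $\tau_n\to\tau_k^*\in[0,\tau_1]$. By Lemma \ref{lax}, $\tau_n\ge\tau_0$ for large $n$. By Proposition \ref{pblow}, a subsequence blows up on $k$-gons.

Finally, fix $\bar\tau>\tau_0$. For large $k$, Proposition \ref{pcrowd} shows that all solutions in $\K_k$ with $\tau\in[\tau_0,\bar\tau]$ lie in $\K_\infty$. By Lemma \ref{lax} they are bounded, so $\tau_k^*\ge\bar\tau$. Therefore $\tau_k^*\to\infty$, and the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} A. L. Amadori, F. Gladiali, \emph{Bifurcation and symmetry breaking for the H\'enon equation}, Adv. Differential Equations 19 (2014), 755--782.

\bibitem{Am} H. Amann, \emph{Fixed point equations and nonlinear eigenvalue problems in ordered Banach spaces}, SIAM Rev. 18 (1976), 620--709.

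\bibitem{BS} M. Badiale, E. Serra, \emph{Multiplicity results for the supercritical H\'enon equation}, Adv. Nonlinear Stud. 4 (2004), 453--467.

\bibitem{BV} M.-F. Bidaut-V\'eron, L. V\'eron, \emph{Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations}, Invent. Math. 106 (1991), 489--539.

\bibitem{BCNW} A. Boscaggin, F. Colasuonno, B. Noris, T. Weth, \emph{A supercritical elliptic equation in the annulus}, arXiv:2102.07141.

\bibitem{BN} C. Budd, J. Norbury, \emph{Semilinear elliptic equations and supercritical growth}, J. Differential Equations 68 (1987), 169--197.

\bibitem{CM} C. Cowan, A. Moameni, \emph{On supercritical elliptic problems: existence, multiplicity of positive and symmetry breaking solutions}, arXiv:2206.12752.

\bibitem{D1} E. N. Dancer, \emph{Some notes on the method of moving planes}, Bull. Austral. Math. Soc. 46 (1992), 425--434.

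\bibitem{D2} E. N. Dancer, \emph{Global breaking of symmetry of positive solutions on two-dimensional annuli}, Differential Integral Equations 5 (1992), 903--913.

\bibitem{D3} E. N. Dancer, \emph{Infinitely many turning points for some supercritical problems}, Ann. Mat. Pura Appl. 178 (2000), 225--233.

\bibitem{FLN} D. G. de Figueiredo, P.-L. Lions, R. D. Nussbaum, \emph{A priori estimates and existence of positive solutions of semilinear elliptic equations}, J. Math. Pures Appl. 61 (1982), 41--63.

\bibitem{FN} P. Figueroa, S. L. N. Neves, \emph{Nonradial solutions for the H\'enon equation close to the threshold}, arXiv preprint, August 2017.

\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. 68 (1979), 209--243.

\bibitem{GG} F. Gladiali, M. Grossi, \emph{The H\'enon equation beyond the critical Sobolev exponent}, arXiv:2610.39976.

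\bibitem{GGN} F. Gladiali, M. Grossi, S. L. N. Neves, \emph{Nonradial solutions for the H\'enon equation in $\R^N$}, Adv. Math. 249 (2013), 1--36.

\bibitem{HCZ} J. Hao, X. Chen, Y. Zhang, \emph{Infinitely many spike solutions for the H\'enon equation with critical growth}, J. Differential Equations 259 (2015), 4924--4946.

\bibitem{H} M. H\'enon, \emph{Numerical experiments on the stability of spherical stellar systems}, Astronom. Astrophys. 24 (1973), 229--238.

\bibitem{Le} P. Le, \emph{Nonradial entire solutions of the critical H\'enon equation for every $\al>2$}, arXiv:2611.02420.

\bibitem{LP} Z. Liu, S. Peng, \emph{Solutions with large number of peaks for the supercritical H\'enon equation}, Pacific J. Math. 280 (2016), 115--139.

\bibitem{MP} F. Merle, L. A. Peletier, \emph{Positive solutions of elliptic equations involving supercritical growth}, Proc. Roy. Soc. Edinburgh Sect. A 118 (1991), 49--62.

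\bibitem{Ni} W.-M. Ni, \emph{A nonlinear Dirichlet problem on the unit ball and its applications}, Indiana Univ. Math. J. 31 (1982), 801--807.

\bibitem{Pa} F. Pacard, \emph{Partial regularity for weak solutions of a nonlinear elliptic equation}, Manuscripta Math. 79 (1993), 161--172.

\bibitem{PS} Q. H. Phan, Ph. Souplet, \emph{Liouville-type theorems and bounds of solutions of Hardy--H\'enon equations}, J. Differential Equations 252 (2012), 2544--2562.

\bibitem{PQS} P. Pol\'a\v cik, P. Quittner, Ph. Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems, I}, Duke Math. J. 139 (2007), 555--579.

\bibitem{R} P. H. Rabinowitz, \emph{Some global results for nonlinear eigenvalue problems}, J. Funct. Anal. 7 (1971), 487--513.

\bibitem{RS} B. Ruf, P. N. Srikanth, \emph{Singularly perturbed elliptic equations with solutions concentrating on a 1-dimensional orbit}, J. Eur. Math. Soc. 12 (2010), 413--427.

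\bibitem{SSW} D. Smets, J. Su, M. Willem, \emph{Non-radial ground states for the H\'enon equation}, Commun. Contemp. Math. 4 (2002), 467--480.

\bibitem{WY} J. Wei, S. Yan, \emph{Infinitely many nonradial solutions for the H\'enon equation with critical growth}, Rev. Mat. Iberoam. 29 (2013), 997--1020.

\end{thebibliography}

\end{document}
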